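\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\kb}{\bar{k}}
\newcommand{\Vb}{\overline{V}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\pr}[1]{\langle #1\rangle}
\newcommand{\half}{\lceil n/2\rceil}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\mult}{mult}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
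\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\begin{document}
\title{Non-big subgroups: the sharp bound on $l$, and a converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barnet-Lamb studied the subgroups of $\GL_n(k)$, for $k$ finite of characteristic $l$, which are not $M$-big. For $l$ larger than an unspecified constant $C(M,n)$ and prime to $[k:\F_l]$, he sorted them into reducible groups, induced groups, and groups with an Artin tensor factor. We determine exactly the primes $l>n$ for which this trichotomy, suitably formulated, holds over every $k$. In particular one may take $C(M,n)=\max(2n,2M\lceil n/2\rceil)+1$, and this is optimal whenever it is prime.

We also treat the induced and tensor cases. For $l>Mn^2+1$, or $l\gg_\epsilon Mn^{1+\epsilon}$, and $k$ large enough, an absolutely irreducible group is $M$-big if and only if the normalizer of a Sylow $l$-subgroup $P$ acts as an $M$-big group on the vectors fixed by $P$.
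\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
The automorphy lifting theorems of Clozel, Harris and Taylor \cite{CHT} ask that the image of a residual Galois representation be `big', and those of \cite{BLGHT} ask that it be `$M$-big'. Both conditions combine the vanishing of some cohomology groups with the existence of enough elements having a simple eigenvalue. (The definition is recalled in \S\ref{sec:big}.)

Explicit criteria are known for particular families of groups: see \cite[\S2.5]{CHT}, \cite[\S7]{BLGHT} and, for $n=2$, \cite[\S4]{BLGG}. Snowden and Wiles \cite{SW} proved bigness for the images of irreducible algebraic representations in large characteristic, and White \cite{Wh} extended this to $M$-bigness. Building on their work, Barnet-Lamb \cite[Theorem 1.1.1]{BL} divided the subgroups of $\GL_n(k)$ which are not $M$-big into three kinds: reducible, induced, or having a tensor factor which is the reduction of an Artin representation. He assumed that the characteristic $l$ exceeds a constant $C(M,n)$, which he did not compute, and that $l\nmid[k:\F_l]$. He also asked which groups of the last two kinds are nevertheless big.

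Later work has concentrated on Thorne's weaker condition of adequacy \cite{Th}, in which the eigenvalues need not be simple. Guralnick, Herzig, Taylor and Thorne \cite{GHTT} showed that absolutely irreducible groups are adequate when $l\geq2n+2$, and Guralnick, Herzig and Tiep \cite{GHT} listed the possible exceptions when $l>n$. These results dispose of the cohomological part of bigness, but they do not produce simple eigenvalues. As far as we know, no explicit value of $C(M,n)$ for general $n$ has appeared.

Our first theorem finds all the primes $l>n$ for which the trichotomy holds.

\begin{thm}\label{thm:A}
Let $n\geq2$ and $M\geq1$ be integers and let $l>n$ be a prime. Suppose that
\begin{equation}\label{eq:star}
l\neq 2n\pm1\qquad\text{and}\qquad \frac{l-1}{\gcd(l-1,2M)}>\half .
\end{equation}
Let $k/\F_l$ be any finite extension, and let $\Gamma<\GL_n(k)$ be a subgroup which is not $M$-big. Then at least one of the following is true:
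\begin{enumerate}
\item $\Gamma$ is not absolutely irreducible;
\item the representation $\kb^n$ is induced from a proper subgroup of $\Gamma$;
\item there are a decomposition $k^n=A\otimes_kW$ with $m=\dim A>1$ and a subgroup $L<\GL(A)$ of order prime to $l$, such that every element of $\Gamma$ has the form $a\otimes b$ with $a\in L$. The group $L$ lifts to $\GL_m$ of the Witt vectors of $k$, and its image in $\PGL(A)$ has order bounded in terms of $m$.
\end{enumerate}
Conversely, if \eqref{eq:star} fails, then $\Sym^{n-1}\SL_2(\F_l)<\GL_n(\F_l)$ is not $M$-big and satisfies none of (1)--(3).
\end{thm}

Thus, with no condition on $k$, one may take
\[
C(M,n)=\max(2n,\,2M\half)+1 .
\]
No smaller value will do when this number is prime, and for each $M$ that happens for infinitely many $n$.

\begin{rem}
Theorem 1.1.1 of \cite{BL} is stated with the induction in (2) taking place over $k$, and with the tensor factors in (3) being linear, rather than projective, representations of $\Gamma$. Both points need the adjustment made above, however large $l$ is. See Remark \ref{rem:form}.
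\end{rem}

Our second theorem addresses the groups of kinds (2) and (3). Put $V=k^n$, let $P$ be a Sylow $l$-subgroup of $\Gamma$, and write
\[
\Gamma^\flat=\text{the image of $N_\Gamma(P)$ in $\GL(V^P)$}.
\]
This group has order prime to $l$, so $V^P$ is the reduction of a characteristic zero representation of it.

\begin{thm}\label{thm:B}
There are constants $C'(M,n)$, satisfying $C'(M,n)\leq Mn^2+1$ and $C'(M,n)=O_\epsilon(Mn^{1+\epsilon})$ for every $\epsilon>0$, for which the following holds. Let $l>C'(M,n)$ be a prime, $k/\F_l$ a finite extension, and $\Gamma<\GL_n(k)$ absolutely irreducible.
\begin{enumerate}
\item If $\Gamma^\flat$ is $M$-big, then $\Gamma$ is $M$-big.
\item The converse holds if $k$ contains the eigenvalues of all elements of $\Gamma^\flat$. It also holds, for any $k$, if $\kb^n$ is not induced from a proper subgroup of $\Gamma$.
\end{enumerate}
\end{thm}

So over a large enough coefficient field, $M$-bigness reduces exactly to the case of groups of order prime to $l$. By Theorem \ref{thm:A}, the bound on $C'(M,n)$ has the right order of growth up to the factor $n^\epsilon$. We do not determine its best value, and Remark \ref{rem:threshold} shows that \eqref{eq:star} alone is not enough for Theorem \ref{thm:B}. We say nothing about primes $l\leq n$.

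\medskip
Here is an outline of the proofs. In place of the induction over Aschbacher classes in \cite{BL}, we use the structure theorems of \cite{GHTT,GHT}, which depend on the classification of finite simple groups. From \cite{SW} we take the idea of testing bigness on a highest weight line. For Theorem \ref{thm:A}, the main point is a cocharacter which separates the highest weight from the others within $\half$ steps. One exists for every representation except the symmetric powers of $\SL_2$, and for those we use two middle weights instead.

The first half of Theorem \ref{thm:B} is a counting argument in a torus. The second rests on two observations. Any simple eigenline can be pushed up into $V^P$ along a chain of $\mathfrak{sl}_2$-triples, and a proper torus-stable subspace of $\End V^P$ never generates $\End V$.

\medskip
In \S\ref{sec:big} we restate bigness as a spanning condition, and in \S\ref{sec:gp} we collect the group theory that we quote. Section \ref{sec:sturdy} treats groups whose $l$-elements already act irreducibly, and \S\ref{sec:sylow} compares $\Gamma$ with $\Gamma^\flat$. In \S\ref{sec:main} we deduce the two theorems, find the analogue of \eqref{eq:star} for fields containing $\F_{l^2}$, and give some examples.

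\section{Big image}\label{sec:big}

\subsection{}
Throughout, $k$ is a finite field of characteristic $l$, $V=k^n$ and $\Vb=V\otimes_k\kb$. We call an eigenvalue $\alpha$ of $g\in\GL(\Vb)$ \emph{$M$-simple} if it is a simple root of the characteristic polynomial and $\alpha^M\neq\beta^M$ for every other root $\beta$. We then write $e_{g,\alpha}\in\End\Vb$ for the $g$-equivariant projector onto the $\alpha$-eigenline. It is a polynomial in $g$, and it does not change if $g$ is replaced by its semisimple part, which is a power of $g$.

\begin{defn}[{\cite[Definition 7.2]{BLGHT}}]
A subgroup $\Gamma<\GL_n(k)$ is \emph{$M$-big} if:
\begin{itemize}
\item[(B1)] $\Gamma$ has no nontrivial quotient of $l$-power order;
\item[(B2)] $H^0(\Gamma,\mathfrak{sl}_n(k))=0$;
\item[(B3)] $H^1(\Gamma,\mathfrak{sl}_n(k))=0$;
\item[(B4)] for each irreducible $k[\Gamma]$-submodule $Y\subset\End V$ there is a $g\in\Gamma$ with an $M$-simple eigenvalue $\alpha\in k$ such that $\tr(e_{g,\alpha}Y)\neq0$.
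\end{itemize}
`Big' means $1$-big.
\end{defn}

For a finite subgroup $\Gamma<\GL(\Vb)$ and a subfield $K\subset\kb$, let $E_K(\Gamma)\subset\End\Vb$ be the $\kb$-span of the $e_{g,\alpha}$, where $g\in\Gamma$ and $\alpha\in K$ is $M$-simple. This space is stable under conjugation by $\Gamma$, and it grows with $\Gamma$ and with $K$. The next lemma is the analogue of \cite[Lemma 1]{GHTT}; compare also \cite[Proposition 2.3]{SW}.

\begin{lem}\label{lem:span}
A subgroup $\Gamma<\GL_n(k)$ satisfies (B4) if and only if $E_k(\Gamma)=\End\Vb$. If $l$ divides neither $n$ nor $\#\Gamma$, this is equivalent to $\Gamma$ being $M$-big.
\end{lem}
\begin{proof}
The projectors spanning $E_k(\Gamma)$ lie in $\End V$. Their annihilator under the trace pairing is a $k[\Gamma]$-submodule, and (B4) says that it has no irreducible submodule, that is, that it vanishes. In the last assertion, (B1) and (B3) are automatic. If $E_k(\Gamma)=\End\Vb$ then $\Gamma$ spans $\End\Vb$, and (B2) follows.
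\end{proof}

\section{Group theory}\label{sec:gp}

\subsection{}
We write $\Gamma^+$ for the normal subgroup of $\Gamma$ generated by the elements of $l$-power order. Its index is prime to $l$. We shall use two structure theorems.

\begin{thm}[{\cite[Theorems 1.3 and 2.1]{GHT}}]\label{thm:GHT}
Suppose that $2\leq n\leq l-3$ and $l\neq2n\pm1$, and that $\Gamma<\GL(\Vb)$ is finite with $\Gamma^+$ irreducible. Then $H^1(\Gamma,\kb)=H^1(\Gamma,\End\Vb)=0$. Moreover, either $\Gamma^+/Z(\Gamma^+)$ is a product of simple groups of Lie type in characteristic $l$, or $(\Gamma^+,l,n)=(J_1,11,7)$.
\end{thm}

(Every other exception listed in those two theorems has $n\geq l-2$ or $l=2n\pm1$.)

\begin{thm}[{\cite[Proposition 7 and Theorem 9]{GHTT}}]\label{thm:GHTT}
Let $\Gamma<\GL_n(k)$ be absolutely irreducible, and let $w$ be the dimension of an irreducible $\Gamma^+$-submodule of $\Vb$. Suppose that $l\geq2w+2$. Then $\Gamma$ satisfies (B1)--(B3). There are an algebraic group $\cG=G\rtimes\Delta$ over $\F_l$, with $G$ connected, semisimple and simply connected and $\Delta$ a finite group of order prime to $l$, and a representation $r:\cG_{\kb}\to\GL(\Vb)$ with $r(\cG(\F_l))=\Gamma$. Every weight $\mu$ of $G$ on $\Vb$ satisfies
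\begin{equation}\label{eq:small}
\sum_{\alpha>0}|\pr{\mu,\alpha^\vee}|<w .
\end{equation}
\end{thm}

\subsection{}\label{ss:reps}
Let $l\geq5$ and let $G/\F_l$ be connected, semisimple and simply connected. Fix a Borel subgroup $B=TU$ and its maximal torus $T$, both defined over $\F_l$, and let $U^-$ be opposite to $U$. Roots, weights and representations are those of $G_{\kb}$. We write $\cW$ for the Weyl group, $w_0$ for its longest element, $\omega_i$ and $\omega_i^\vee$ for the fundamental weights and coweights, and $2\rho^\vee$ for the sum of the positive coroots. A \emph{diagram automorphism} is any automorphism of the Dynkin diagram, which may be disconnected. Both $-w_0$ and the Galois action of Frobenius are diagram automorphisms.

For $\lambda$ dominant, $L(\lambda)$ is the irreducible module of highest weight $\lambda$, and $v_\lambda$ is a highest weight vector. We let $v_\lambda^*$ be the linear form which is $1$ on $v_\lambda$ and kills the other weight spaces. The weight $\lambda$ is \emph{restricted} if $\pr{\lambda,\alpha^\vee}<l$ for all simple roots $\alpha$. We recall the following facts.
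\begin{itemize}
\item The $L(\lambda)$ with $\lambda$ restricted give each irreducible $\kb[G(\F_l)]$-module exactly once \cite[13.3]{St}.
\item For restricted $\lambda$, the line $\kb v_\lambda$ is the fixed space of $U(\F_l)$. It is also the common kernel of the simple root spaces of $\Lie G$. (See \cite{Hum} and \cite[II.3]{Jan}.)
\item For restricted $\lambda$, the set of weights of $L(\lambda)$ is the same as in characteristic zero \cite{Pre}.
\end{itemize}

Let $\Pi(\lambda)$ be the set of weights, and $\mult_\lambda$ the multiplicity function, of the irreducible module of highest weight $\lambda$ in characteristic zero. The sum of all these modules is an integral domain, by the Borel--Weil theorem, so
\begin{equation}\label{eq:domain}
\mult_{\lambda+\lambda'}(\mu+\mu')\geq\mult_\lambda(\mu)\qquad\text{for all }\mu'\in\Pi(\lambda').
\end{equation}
Put $J(\lambda)=\pr{\lambda,2\rho^\vee}$. The \emph{level} $\hgt(\lambda-\mu)$ of $\mu\in\Pi(\lambda)$ takes every value from $0$ to $J(\lambda)$. The dimensions of the levels form a symmetric unimodal sequence, as Dynkin observed, because they are the weight multiplicities of a principal $\mathfrak{sl}_2$.

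\begin{lem}[cf.\ \cite{Ser}]\label{lem:alcove}
If $\lambda$ is restricted then $J(\lambda)<\dim L(\lambda)$. If $\lambda$ is dominant and $J(\lambda)<l$, then $\lambda$ is restricted and $L(\lambda)$ is the Weyl module of highest weight $\lambda$. In particular, its weight multiplicities are then given by $\mult_\lambda$.
\end{lem}
\begin{proof}
The first statement holds because $L(\lambda)$ has a weight of every level. For the second, we may assume that the root system is irreducible and $\lambda\neq0$. Let $\gamma^\vee$ be the highest coroot. Choose a simple coroot pairing positively with $\lambda$, and join it to $\gamma^\vee$ by a chain of coroots, adding one simple coroot at a time. The chain has $\pr{\rho,\gamma^\vee}$ members, and all pair positively with $\lambda$. Hence $\pr{\lambda+\rho,\gamma^\vee}\leq J(\lambda)+1\leq l$, and \cite[II.5.6]{Jan} applies.
\end{proof}

\begin{lem}[{\cite[Lemma 3]{GHTT}}]\label{lem:torus}
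Let $S/\F_l$ be a torus, and take a finite Galois-stable set of cocharacters $\delta$ spanning $X_*(S)\otimes\Q$. A nonzero character $\psi$ with $|\pr{\psi,\delta}|<l-1$ for all these $\delta$ is nontrivial on $S(\F_l)$.
\end{lem}

\section{Sturdy subgroups}\label{sec:sturdy}

\subsection{}
Adapting a term from \cite{BL}, we call $\Gamma<\GL_n(k)$ \emph{sturdy} if $\Gamma^+$ is absolutely irreducible. In this section we show that sturdy subgroups are $M$-big when \eqref{eq:star} holds. We put
\[
d=\frac{l-1}{\gcd(l-1,2M)},
\]
which is the order of $t^{2M}$ for a generator $t$ of $\F_l^\times$. We begin with a variant of \cite[Lemma 5.2]{SW} which is valid for all restricted weights.

\begin{lem}\label{lem:generate}
If $\lambda$ and $\mu$ are restricted, then $v_\lambda\otimes v_\mu^*$ generates $L(\lambda)\otimes L(\mu)^*$ as a $\kb[G(\F_l)]$-module.
\end{lem}
\begin{proof}
The $U^-(\F_l)$-invariants of $L(\lambda)^*$ are spanned by $v_\lambda^*$, so the coinvariants of $L(\lambda)$ are spanned by $v_\lambda$. As $U^-(\F_l)$ is an $l$-group, Nakayama's lemma shows that $v_\lambda$ generates $L(\lambda)$ under it. This group fixes $v_\mu^*$, so our submodule contains $L(\lambda)\otimes v_\mu^*$. It then contains $L(\lambda)\otimes gv_\mu^*$ for all $g\in G(\F_l)$, and $L(\mu)^*$ is irreducible.
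\end{proof}

\subsection{Symmetric powers}
Suppose that $2\leq n<l$, and let $\Sigma=\Sym^{n-1}\SL_2(\F_l)$. Choose a basis $v_0,\dots,v_{n-1}$ of weight vectors on which the standard nilpotent elements of $\mathfrak{sl}_2$ act by
\[
Yv_i=v_{i+1},\qquad Xv_i=c_iv_{i-1},\qquad c_i=i(n-i).
\]
Let $p_i$ be the coordinate projector onto $v_i$.

\begin{lem}\label{lem:adjacent}
For each $i_0$ with $0\leq i_0\leq n-2$, the $\Sigma$-conjugates of $p_{i_0}$ and $p_{i_0+1}$ span $\End\Vb$.
\end{lem}
\begin{proof}
Suppose not. Their annihilator is then a nonzero $\Sigma$-module, so it contains an element $f\neq0$ which commutes with $\exp X$. As $\exp X$ is a regular unipotent, $f=\sum_{j<n}a_jX^j$. Put $D_j=(\ad Y)^j(X^j)/j!$. (These diagonal matrices are also used in \cite[\S3]{GHT}.) For $x\in\F_l$, the diagonal part of $\exp(xY)f\exp(-xY)$ is $\sum_ja_jx^jD_j$, and its entries in positions $i_0$ and $i_0+1$ vanish. The functions $x^j$ with $j<n$ are linearly independent on $\F_l$. Choosing $j$ with $a_j\neq0$, we find that $D_j=\diag(z_0,\dots,z_{n-1})$ has $z_{i_0}=z_{i_0+1}=0$.

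Now $X^j$ is a highest weight vector of weight $2j$, so $[X,[Y,D_j]]=j(j+1)D_j$. In coordinates this reads
\[
c_{i+1}(z_i-z_{i+1})+c_i(z_i-z_{i-1})=j(j+1)z_i .
\]
Since $c_1,\dots,c_{n-1}$ are nonzero, the vanishing of two consecutive $z_i$ forces all of them to vanish. But $z_0=(-1)^jc_1\cdots c_j/j!\neq0$.
\end{proof}

\begin{lem}\label{lem:sym}
We have $E_{\F_l}(\Sigma)=\End\Vb$ if and only if $d>\half$.
\end{lem}
\begin{proof}
A semisimple element of $\SL_2(\F_l)$ has eigenvalues $t^{\pm1}$, where $t^{l-1}=1$ or $t^{l+1}=1$. Its eigenvalues on $\Vb$ are $t^{n-1-2i}$ for $0\leq i<n$, and the $i$th one is $M$-simple exactly when
\begin{equation}\label{eq:order}
\text{the order of $t^{2M}$ exceeds }\max(i,n-1-i).
\end{equation}
If $d>\half$, let $t$ generate $\F_l^\times$. Then \eqref{eq:order} holds for $i=\lfloor n/2\rfloor-1$ and $i=\lfloor n/2\rfloor$, and Lemma \ref{lem:adjacent} applies.

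Suppose that $d\leq\half$, and that the $i$th eigenvalue is $M$-simple and lies in $\F_l$. If $t^{l-1}=1$, then \eqref{eq:order} forces $i=(n-1)/2$. If $t^{l+1}=1$, the eigenvalue is $\pm1$, so it equals the $(n-1-i)$th eigenvalue, and again $i=(n-1)/2$. In both cases the projector is self-adjoint for the $\SL_2$-invariant bilinear form. The self-adjoint operators form a proper subspace of $\End\Vb$.
\end{proof}

\subsection{Very regular elements}
The next lemma concerns only root systems.

\begin{lem}\label{lem:cochar}
Let $\lambda\neq0$ be a dominant weight whose module has dimension $n$ in characteristic zero. Suppose that $\lambda$ is not supported on a single component of type $A_1$. Then there is an element $y$ of the coroot lattice, fixed by all diagram automorphisms, such that for every $\mu\in\Pi(\lambda)\setminus\{\lambda\}$ the integer $a=\pr{\lambda-\mu,y}$ satisfies
\[
0<\frac{a}{\gcd(a,2)}\leq\half .
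\]
\end{lem}
\begin{proof}
{\sl Case 1: $\lambda$ involves at least two fundamental weights.} Take $y=2\rho^\vee$, so that $a/2$ is the level of $\mu$. Level $1$ has dimension at least $2$. By unimodality so do all the levels $1,\dots,J(\lambda)-1$. Hence $n\geq2J(\lambda)$, which suffices.

In the remaining cases $\lambda=b\omega_i$ with $b\geq1$.

\smallskip
{\sl Case 2: the node $i$ lies in a component of type $A_2$.} Let $y$ be the sum of the simple coroots of all the components of type $A_2$. Then $a$ is the level of $\mu$, so $1\leq a\leq2b$ and $a/\gcd(a,2)\leq2b-1$. Here $n=(b+1)(b+2)/2$. The required inequality $2b-2<n/2$ is equivalent to $b^2-5b+10>0$, which is true.

\smallskip
{\sl Case 3: the component of $i$ has type other than $A_1$ and $A_2$.} Let $z$ be the sum of the $\omega_j^\vee$, where $j$ runs over the orbit of $i$ under the diagram automorphisms. Then $y=2z=z-w_0z$ lies in the coroot lattice. Put $c=2\pr{\omega_i,z}$. Since $\lambda-\mu$ involves the $i$th simple root, $a/2=\pr{\lambda-\mu,z}$ is a positive integer. It is at most $\pr{\lambda-w_0\lambda,z}=bc$. It is therefore enough to prove that $n\geq2bc-1$.

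The numbers $\pr{\omega_i,\omega_j^\vee}$ are the entries of the inverse Cartan matrix. From the plates of \cite{Bou} we obtain the following table. (In type $A_r$ we may assume by symmetry that $2i\leq r+1$.)
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|c|c}
\text{type}&\text{node}&c&\#\cW\omega_i\\ \hline
A_r\ (r\geq3)&2i<r+1&2i&\binom{r+1}{i}\\
A_r\ (r\geq3)&2i=r+1&i&\binom{2i}{i}\\
B_r,\,C_r\ (r\geq2)&i<r&2i&2^i\binom{r}{i}\\
B_r,\,C_r\ (r\geq2)&i=r&r&2^r\\
D_r\ (r\geq5)&i\leq r-2&2i&2^i\binom{r}{i}\\
D_r\ (r\geq5)&i\geq r-1&r-1&2^{r-1}\\
D_4&\text{any}&4&\geq8\\
F_4,\,E_6&\text{any}&\leq12&\geq24\\
E_7&\text{any}&\leq24&\geq56\\
E_8&\text{any}&\leq60&\geq240
\end{array}
\]
In every row $\#\cW\omega_i\geq2c$. (In the first row, use $r+1\geq4$ if $i=1$, and $\binom{r+1}{i}\geq\binom{2i+1}{2}\geq5i$ if $i\geq2$.)

By \eqref{eq:domain}, $\Pi(\lambda)$ contains every sum of $b$ elements of $\Pi(\omega_i)$. Finite subsets $R,R'$ of a rational vector space, each with at least two elements, satisfy $\#(R+R')\geq\#R+\#R'-1$, with equality only if both are arithmetic progressions. The orbit $\cW\omega_i$ does not lie on a line. By induction on $b$ we get $n\geq b\cdot\#\cW\omega_i\geq2bc$.

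There remains type $G_2$, where $c=4$ for both nodes. Here $\Pi(\omega_i)$ contains $0$ and the six short roots. The sums of $b$ of these seven weights fill a hexagon with $3b^2+3b+1$ points, and $3b^2+3b+1-(8b-1)=(3b-2)(b-1)\geq0$.
\end{proof}

\subsection{Sturdy implies big}

\begin{prop}\label{prop:sturdy}
If $n\geq2$ and \eqref{eq:star} holds, then every sturdy subgroup $\Gamma<\GL_n(k)$ is $M$-big.
\end{prop}
\begin{proof}
Since $d\geq2$, the prime $l$ is odd, and $l-1\geq2d\geq n+2$. As $l\neq2n+1$, we also have $l\geq7$. Theorem \ref{thm:GHT} applies, and together with Schur's lemma and $l\nmid n$ it gives (B1)--(B3). By Lemma \ref{lem:span} it is enough to prove that $E_{\F_l}(\Gamma^+)=\End\Vb$. This assertion is unaffected by conjugation in $\GL(\Vb)$.

Suppose first that $(\Gamma^+,l,n)=(J_1,11,7)$. The group $J_1$ contains $\PSL_2(\F_{11})$ \cite{Atlas}, and the Brauer character of $\Vb$ takes the value $-1$ on elements of order $6$ \cite{JLPW}. The irreducible modules of $\PSL_2(\F_{11})$ of dimension less than $7$ are $\Sym^0$, $\Sym^2$ and $\Sym^4$, whose Brauer characters take the values $1$, $2$ and $1$ on such elements. So $\Vb$ restricts to $\Sym^6$. Thus $\Gamma^+$ contains a conjugate of $\Sigma$, and Lemma \ref{lem:sym} applies.

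Otherwise $\Gamma^+/Z(\Gamma^+)$ is a product of simple groups of Lie type in characteristic $l$. The center consists of scalars and $\Gamma^+$ is generated by $l$-elements, so $\Gamma^+$ is perfect. For $l\geq5$ the universal central extension of such a product is $G(\F_l)$, with $G$ as in \S\ref{ss:reps}; see Step 1 of the proof of \cite[Proposition 7]{GHTT}. Hence $\Gamma^+$ is the image of $G(\F_l)$ on $\Vb=L(\lambda)$, for some restricted $\lambda\neq0$. By Lemma \ref{lem:alcove}, this module has the same character as in characteristic zero.

If $\lambda$ is supported on a single component of type $A_1$, then $\Gamma^+$ is conjugate to $\Sym^{n-1}\SL_2(\F_q)$ for a power $q$ of $l$. This contains $\Sigma$, and again Lemma \ref{lem:sym} applies.

If not, take $y$ from Lemma \ref{lem:cochar}. It is a cocharacter of $T$ defined over $\F_l$. Let $t$ generate $\F_l^\times$. The element $y(t)$ acts on $v_\lambda$ by $t^{\pr{\lambda,y}}\in\F_l$, and we claim that this eigenvalue is $M$-simple. Otherwise $t^{Ma}=1$, where $a=\pr{\lambda-\mu,y}$ for some weight $\mu\neq\lambda$. Then $d$ divides $a/\gcd(a,2)$, which is impossible as $d>\half$. So $E_{\F_l}(\Gamma^+)$ contains $v_\lambda\otimes v_\lambda^*$, and Lemma \ref{lem:generate} finishes the proof.
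\end{proof}

\section{Sylow normalizers}\label{sec:sylow}

\subsection{}\label{ss:setup}
In this section $\Gamma<\GL_n(k)$ is absolutely irreducible, $l\geq2n+2$, and $l$ divides $\#\Gamma$. We take $w$, $\cG$, $G$ and $r$ from Theorem \ref{thm:GHTT}. Then $w\geq2$ and $r(G(\F_l))=\Gamma^+$.

Let $\cN\subset\cG$ be the normalizer of the pair $(B,T)$. It acts on the weights and cocharacters of $T$ by diagram automorphisms. We have $\cN\cap G=T$, so the elements of $\cN(\kb)$ have order prime to $l$. Any two pairs $(B,T)$ defined over $\F_l$ are conjugate under $G(\F_l)$. Hence
\[
\cG(\F_l)=G(\F_l)\,\cN(\F_l),\qquad \cN(\kb)=T(\kb)\,\cN(\F_l).
\]
The group $U(\F_l)$ is a Sylow $l$-subgroup of $\cG(\F_l)$, with normalizer $U(\F_l)\cN(\F_l)$. A surjection of finite groups carries Sylow normalizers onto Sylow normalizers. So we may take $P=r(U(\F_l))$, and $\Gamma^\flat$ is then the image of $H=r(\cN(\F_l))$ in $\GL(V^P)$.

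By Clifford's theorem we have, as $G$-modules,
\[
\Vb=\bigoplus_{\lambda\in\Lambda}A_\lambda\otimes L(\lambda),
\]
where the $A_\lambda$ are multiplicity spaces and $\Lambda$ is a single $\cN$-orbit. By \eqref{eq:small}, each $\lambda\in\Lambda$ has $J(\lambda)<w$. So $L(\lambda)$ is a restricted Weyl module, of dimension $w$, and
\[
\Vb^P=\bigoplus_{\lambda\in\Lambda}A_\lambda\otimes v_\lambda
\]
has dimension $m=n/w$. This is the top weight space of $\Vb$ for the cocharacter $2\rho^\vee$. Let $V'$ be the sum of the other weight spaces. The decomposition $\Vb=\Vb^P\oplus V'$ is $\cN$-stable, and we use it to regard $\End\Vb^P$ as a subspace of $\End\Vb$:
\begin{equation}\label{eq:top}
\End\Vb^P=\bigoplus_{\lambda,\mu\in\Lambda}\Hom(A_\mu,A_\lambda)\otimes v_\lambda\otimes v_\mu^* .
\end{equation}

\subsection{From $\Gamma^\flat$ to $\Gamma$}
Let $\delta_1,\dots,\delta_u$ be the sums of the orbits of simple coroots under the diagram automorphisms. These cocharacters are defined over $\F_l$ and fixed by $\cN$, and $2\rho^\vee$ is an integral combination of them. Fix $\lambda\in\Lambda$. For $\mu\in\Pi(\lambda)\setminus\{\lambda\}$, put
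\[
\kappa(\mu)=\gcd\bigl(\pr{\lambda-\mu,\delta_1},\dots,\pr{\lambda-\mu,\delta_u}\bigr).
\]
This divides the positive integer $\pr{\lambda-\mu,2\rho^\vee}$. We write $\tau(D)$ for the number of divisors of $D$.

\begin{lem}\label{lem:gcd}
For every positive integer $D$,
\[
\sum_{\mu\neq\lambda}\mult_\lambda(\mu)\gcd(\kappa(\mu),D)\leq w\cdot\min\bigl(w-1,\ 52\,\tau(D)(\log_2w)^2\bigr).
\]
\end{lem}
\begin{proof}
The weights sum to zero, so the left side is at most
\[
\sum_\mu\mult_\lambda(\mu)\pr{\lambda-\mu,2\rho^\vee}=wJ(\lambda)\leq w(w-1).
\]
For the other bound, let $N_q$ be the total multiplicity of the weights $\mu\neq\lambda$ with $q\mid\kappa(\mu)$. The left side is at most $\sum_{q\mid D}qN_q$, so it suffices to prove that $qN_q\leq52w(\log_2w)^2$. Write $\lambda=\sum\lambda_i\omega_i$. Let $a$ be the largest of the $\lambda_i$, and let $\omega$ and $\alpha$ be the corresponding fundamental weight and simple root.

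\smallskip
{\sl Step 1: bounding $q$.} Weyl's dimension formula gives $w\geq\prod(1+\lambda_i)$, so at most $\log_2w$ of the $\lambda_i$ are nonzero. The coefficients of a coroot in terms of the simple coroots have absolute value at most $6$. So for $\mu\in\Pi(\lambda)$ and a simple root $\beta$ in a component $\Psi$, we have $|\pr{\mu,\beta^\vee}|\leq6\sum_{i\in\Psi}\lambda_i$. Each $\delta_j$ involves at most three simple coroots from each component, so $|\pr{\mu,\delta_j}|\leq18a\log_2w$. Thus $N_q=0$ unless $q\leq36a\log_2w$.

\smallskip
{\sl Step 2: the multiplicities vary slowly in the direction $\alpha$.} Let $w'$ be the dimension of the characteristic zero module of highest weight $\lambda-\omega$. Weyl's formula, and the inequality $1-1/x\leq\log x$ applied to each of its factors, give
\[
\frac{w'}{w}=\prod_{\beta>0}\Bigl(1-\frac{\pr{\omega,\beta^\vee}}{\pr{\lambda+\rho,\beta^\vee}}\Bigr)
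\geq1-\frac1a\sum_{\beta>0}\frac{\pr{\lambda,\beta^\vee}}{\pr{\lambda+\rho,\beta^\vee}}
\geq1-\frac{\log w}{a}.
\]
Both $\omega$ and $\omega-\alpha$ lie in $\Pi(\omega)$. By \eqref{eq:domain}, both $\mult_\lambda(\mu)$ and $\mult_\lambda(\mu-\alpha)$ are at least $\mult_{\lambda-\omega}(\mu-\omega)$. Summing over the weight lattice, we get
\[
\sum_\mu|\mult_\lambda(\mu)-\mult_\lambda(\mu-\alpha)|\leq2(w-w')\leq\frac{2w\log w}{a}.
\]

{\sl Step 3: conclusion.} Let $\delta$ be the $\delta_j$ which involves $\alpha^\vee$. Then $\pr{\alpha,\delta}$ is $1$ or $2$. So the segments $\{\mu-i\alpha:0\leq i<\lceil q/2\rceil\}$, for those $\mu$ with $q\mid\pr{\lambda-\mu,\delta}$, are disjoint. The value of $\mult_\lambda$ at $\mu$ is at most its mean on the segment plus its total variation on the segment. Summing over the segments gives
\[
N_q\leq\frac{2w}{q}+\frac{2w\log w}{a}.
\]
By Step 1, $qN_q\leq2w+72w\log w\log_2w\leq52w(\log_2w)^2$.
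\end{proof}

\begin{prop}\label{prop:up}
Put $D=(l-1)/\gcd(l-1,M)$, and suppose that
\begin{equation}\label{eq:D}
D>n\cdot\min\bigl(n-1,\ 52\,\tau(D)(\log_2n)^2\bigr).
\end{equation}
If $E_k(\Gamma^\flat)=\End\Vb^P$, then $E_k(\Gamma)=\End\Vb$.
\end{prop}
\begin{proof}
Suppose that $h\in H$ has an $M$-simple eigenvalue $\alpha\in k$ on $\Vb^P$, with projector $e$. Consider the elements $r(s)h\in\Gamma$, where $s=\prod\delta_j(t_j)$ and $(t_j)\in(\F_l^\times)^u$. Each $r(s)$ commutes with $h$ and acts on $\Vb^P$ by the scalar $\lambda(s)\in\F_l^\times$.

Choose a basis of $V'$ of common eigenvectors for $h$ and the torus generated by the $\delta_j$. All the $L(\lambda')$ with $\lambda'\in\Lambda$ have the same restriction to this torus. So its weights on $V'$ are the restrictions of the $\mu\in\Pi(\lambda)\setminus\{\lambda\}$, each counted $m\cdot\mult_\lambda(\mu)$ times. Take a basis vector of weight $\mu$, on which $h$ acts by $\alpha'$. The equation $(\mu(s)\alpha')^M=(\lambda(s)\alpha)^M$ prescribes the value of the character $M(\lambda-\mu)$ of $(\F_l^\times)^u$. This character has order $D/\gcd(\kappa(\mu),D)$, so the equation holds for a proportion at most $\gcd(\kappa(\mu),D)/D$ of the tuples $(t_j)$.

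By Lemma \ref{lem:gcd} and \eqref{eq:D}, these proportions sum to less than $1$. So for some $s$ the eigenvalue $\lambda(s)\alpha\in k$ of $r(s)h$ is $M$-simple on the whole of $\Vb$, and its projector is $e$. Thus $E_k(\Gamma)\supset E_k(\Gamma^\flat)=\End\Vb^P$. By \eqref{eq:top} and Lemma \ref{lem:generate}, this subspace generates $\End\Vb$ under $\Gamma^+$.
\end{proof}

\subsection{From $\Gamma$ to $\Gamma^\flat$}
Let $x\in\cN(\kb)$. Write $\theta$ for conjugation by $x$ on $G$, and $S$ for the identity component of the fixed torus $T^\theta$. The space $\Vb$ is the direct sum of the common eigenspaces of $r(S)$ and $r(x)^M$. If one of these is a line, we call the projector onto it, along the others, \emph{$x$-isolated}. Since $2\rho^\vee$ is a cocharacter of $S$, each common eigenspace lies in $\Vb^P$ or in $V'$.

\begin{lem}\label{lem:raise}
Every $x$-isolated projector lies in the $G$-submodule of $\End\Vb$ generated by the $x$-isolated projectors that belong to $\End\Vb^P$.
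\end{lem}
\begin{proof}
Let $e$ be $x$-isolated, with image $\kb v$. We use descending induction on the weight of $v$ under $2\rho^\vee$. If $v\in\Vb^P$ there is nothing to prove. Otherwise some simple root space of $\mathfrak g=\Lie G$ does not kill $v$. As $\theta$ is semisimple, we can find a $\theta$-orbit $O$ of simple roots and a $\theta$-eigenvector $X\in\bigoplus_{\alpha\in O}\mathfrak g_\alpha$ with $Xv\neq0$. Since $\theta$ permutes these root spaces transitively, every component of $X$ is nonzero.

The subdiagram $O$ is a union of copies of $A_1$ or a union of copies of $A_2$. Let $y$ be the sum of the positive coroots of this subsystem. It is a cocharacter of $S$, and $\pr{\alpha,y}=2$ for $\alpha\in O$. The elements $d\alpha^\vee(1)$, for $\alpha$ simple, are linearly independent, and $[\mathfrak g_\alpha,\mathfrak g_{-\beta}]=0$ for distinct simple roots. So there is a unique $Y\in\bigoplus_{\alpha\in O}\mathfrak g_{-\alpha}$ with $[X,Y]=dy(1)$. Then $X$, $dy(1)$, $Y$ is an $\mathfrak{sl}_2$-triple. The roots in $O$ agree on $S$, so $X$ is a common eigenvector of $S$ and $\theta$. By uniqueness so is $Y$, with the inverse eigenvalues.

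Let $\chi$ and $\xi$ be the characters by which $S$ and $x^M$ act on $v$ and on $X$ respectively. Let $Z$ be the sum of the common eigenspaces in $\Vb$ with characters $\chi\xi^i$, for $i\in\Z$. Both $Z$ and the sum of the remaining common eigenspaces are stable under the triple. Grade $Z$ by the weights of $y$. If $v$ has degree $b$, then the piece $Z[b+2i]$ is exactly the eigenspace of $\chi\xi^i$.

By \eqref{eq:small}, all the degrees in $Z$ have absolute value less than $w$, and $2w<l$. In this range the usual theory of $\mathfrak{sl}_2$ applies, since the Casimir eigenvalues $(c+1)^2$ for $0\leq c<w$ are distinct modulo $l$. So $Z$ is a direct sum of graded simple modules $\Sym^c$, with $c\equiv b\pmod2$. Since $\dim Z[b]=1$, exactly one summand $Z_0$ has $c\geq|b|$. It contains $v$, and $c>b$ because $Xv\neq0$. The highest weight line of $Z_0$ is the whole of $Z[c]$. So the projector $e'$ onto that line is $x$-isolated, and the inductive hypothesis applies to it.

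Both $e$ and $e'$ kill the other summands of $Z$ and the remaining eigenspaces, so both lie in the $\mathfrak{sl}_2$-submodule $Z_0\otimes Z_0^*$ of $\End\Vb$. The projector $e'$ is the tensor product of a highest and a lowest weight vector, so it generates this submodule: apply powers of $\ad Y$, and then powers of $\ad X$. Hence $e$ lies in the $G$-submodule generated by $e'$.
\end{proof}

\begin{lem}\label{lem:specialize}
Suppose that $l>Mn$. Then $E_{\kb}(\Gamma^\flat)$ is stable under $T$. For each $x\in\cN(\kb)$, it contains all the $x$-isolated projectors that belong to $\End\Vb^P$.
\end{lem}
\begin{proof}
If $\delta$ is a sum of distinct simple coroots and $\lambda\in\Lambda$, then
\begin{equation}\label{eq:range}
0\leq\pr{\lambda,\delta}\leq w-1 .
\end{equation}
So the difference of two weights of $\End\Vb^P$ pairs with each simple coroot to give at most $2w-2<l-1$ in absolute value. By Lemma \ref{lem:torus}, distinct weights of $\End\Vb^P$ stay distinct on $T(\F_l)$. The space $E_{\kb}(\Gamma^\flat)$ is stable under $T(\F_l)$, and therefore under $T$.

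Let $e\in\End\Vb^P$ be $x$-isolated, and write $x=tx_0$ with $t\in T(\kb)$ and $x_0\in\cN(\F_l)$. The elements $x$ and $x_0$ act on $T$ in the same way. In particular $S$ is defined over $\F_l$. As $\theta$ has finite order, $T=S\cdot\{t_1^{-1}\theta(t_1):t_1\in T\}$. After conjugating $x$ and $e$ by an element of $T$, we may thus assume that $t\in S$. The projector $e$ is then $x_0$-isolated.

Choose a basis of $\Vb^P$ on which $S$ acts by characters $\chi_1,\dots,\chi_m$ and $r(x_0)$ by scalars $\alpha_1,\dots,\alpha_m$, with $e$ the first coordinate projector. For $i>1$ we have $(\chi_i,\alpha_i^M)\neq(\chi_1,\alpha_1^M)$. We seek $s\in S(\F_l)$ such that
\[
(\chi_i(s)\alpha_i)^M\neq(\chi_1(s)\alpha_1)^M\qquad\text{for all }i>1 .
\]
When $\chi_i=\chi_1$ the $i$th condition always holds. Otherwise apply Lemma \ref{lem:torus} to multiples of $\chi_i-\chi_1$, using the sums of the $\theta$-orbits of simple coroots. By \eqref{eq:range}, the character $M(\chi_i-\chi_1)$ has order at least $(l-1)/(M(w-1))$ on $S(\F_l)$. So the proportion of $s$ for which some condition fails is at most $(m-1)M(w-1)/(l-1)<1$. For any other $s$, the projector $e$ belongs to an $M$-simple eigenvalue of $r(sx_0)\in H$ on $\Vb^P$.
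\end{proof}

The maps $\pi_{\lambda,\mu}$ in the next proof are the classical counterparts of the transition maps of \cite[\S25.1]{Lus}.

\begin{lem}\label{lem:proper}
A proper $T$-stable subspace $E\subset\End\Vb^P$ generates a proper $G$-submodule of $\End\Vb$.
\end{lem}
\begin{proof}
Choose a weight $\nu$, and a nonzero linear form $\phi$ on the $\nu$-weight space of $\End\Vb^P$ which kills the $\nu$-weight space of $E$. By \eqref{eq:top}, $\phi$ is a family of linear forms $\phi_{\lambda,\mu}$ on $\Hom(A_\mu,A_\lambda)$, indexed by the pairs with $\lambda-\mu=\nu$.

Write $\nu=\nu_+-\nu_-$, where $\nu_\pm$ are dominant and involve disjoint sets of fundamental weights. If $\lambda-\mu=\nu$, then $\eta=\lambda-\nu_+=\mu-\nu_-$ is dominant. Since $L(\lambda)$ and $L(\mu)^*$ are Weyl modules, their universal property \cite[II.2.13]{Jan}, for $B$ and for the opposite Borel subgroup respectively, gives $G$-maps
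\begin{align*}
L(\lambda)&\to L(\nu_+)\otimes L(\eta),& v_\lambda&\mapsto v_{\nu_+}\otimes v_\eta,\\
L(\mu)^*&\to L(\eta)^*\otimes L(\nu_-)^*,& v_\mu^*&\mapsto v_\eta^*\otimes v_{\nu_-}^* .
\end{align*}
Tensoring these and contracting $L(\eta)$ with its dual, we obtain a $G$-map
\[
\pi_{\lambda,\mu}:L(\lambda)\otimes L(\mu)^*\to L(\nu_+)\otimes L(\nu_-)^*,\qquad v_\lambda\otimes v_\mu^*\mapsto v_{\nu_+}\otimes v_{\nu_-}^* .
\]
Both the target and the image vector depend only on $\nu$. Define a $G$-map $\Phi:\End\Vb\to L(\nu_+)\otimes L(\nu_-)^*$ to be $\phi_{\lambda,\mu}\otimes\pi_{\lambda,\mu}$ on the blocks with $\lambda-\mu=\nu$, and zero on the other blocks. On the $\nu$-weight space of $\End\Vb^P$ it is $f\mapsto\phi(f)\,v_{\nu_+}\otimes v_{\nu_-}^*$, and on the other weight spaces of $\End\Vb^P$ it vanishes. So $\Phi\neq0$ and $\Phi(E)=0$.
\end{proof}

\begin{prop}\label{prop:down}
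If $l>Mn$ and $E_{\kb}(\Gamma)=\End\Vb$, then $E_{\kb}(\Gamma^\flat)=\End\Vb^P$.
\end{prop}
\begin{proof}
Let $g\in\Gamma$ be semisimple, with an $M$-simple eigenvalue $\alpha$. Lift $g$ to a semisimple element of $\cG(\F_l)$. A semisimple automorphism of $G$ preserves some Borel subgroup and a maximal torus in it \cite[Theorem 7.5]{St}. So $g$ is $G(\kb)$-conjugate to $r(x)$ for some $x\in\cN(\kb)$. The $\alpha^M$-eigenspace of $r(x)^M$ is a line, so $e_{r(x),\alpha}$ is $x$-isolated. By Lemmas \ref{lem:raise} and \ref{lem:specialize}, $e_{g,\alpha}$ lies in the $G$-submodule generated by $E_{\kb}(\Gamma^\flat)$. That submodule is therefore all of $\End\Vb$, and Lemma \ref{lem:proper} gives the result.
\end{proof}

\section{The main results}\label{sec:main}

\subsection{}
We need one piece of Clifford theory.

\begin{lem}\label{lem:clifford}
Suppose that $\Gamma<\GL_n(k)$ is absolutely irreducible and that $\Vb$ is not induced from a proper subgroup. Then $V=A\otimes_kW$, where $\Gamma^+$ acts only on $W$, and does so absolutely irreducibly. Every element of $\Gamma$ has the form $a\otimes b$. The group $L<\GL(A)$ of all the $a$ which occur has order prime to $l$ and lifts to the Witt vectors of $k$, and $\#(L/k^\times)$ is bounded in terms of $\dim A$. Finally,
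\[
E_k(\Gamma)\subset E_k(L)\otimes\End(W\otimes_k\kb).
\]
\end{lem}
\begin{proof}
By Clifford's theorem $\Vb$ is isotypic for $\Gamma^+$. So the $k$-algebra spanned by $\Gamma^+$ is central simple, and since $k$ is finite it is a matrix algebra. This gives $V=A\otimes W$, with the algebra equal to $1\otimes\End W$. The algebra is normalized by $\Gamma$, so by the Skolem--Noether theorem each element of $\Gamma$ is a tensor product $a\otimes b$.

The group $L/k^\times$ is a quotient of $\Gamma/\Gamma^+$. So $L$ has order prime to $l$, and hence lifts. A stable subspace or a system of imprimitivity for $L$ in $A\otimes\kb$ would give one for $\Gamma$ in $\Vb$. Thus every abelian normal subgroup of $L$ is scalar, and Jordan's theorem, applied to the lift, bounds $\#(L/k^\times)$.

An $M$-simple eigenvalue $\alpha\in k$ of $a\otimes b$ is a product $\alpha_1\alpha_2$ of $M$-simple eigenvalues of $a$ and $b$, and $e_{a\otimes b,\alpha}=e_{a,\alpha_1}\otimes e_{b,\alpha_2}$. This projector is defined over $k$. Taking the trace over $W$ shows that $e_{a,\alpha_1}$ is too, so $\alpha_1=\tr(a\,e_{a,\alpha_1})\in k$. The last assertion follows.
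\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Suppose that \eqref{eq:star} holds, and that $\Gamma$ satisfies neither (1) nor (2). Apply Lemma \ref{lem:clifford}. If $\dim A=1$, then $\Gamma$ is sturdy, and so is $M$-big by Proposition \ref{prop:sturdy}. Otherwise (3) holds.

For the converse, consider $\Sigma=\Sym^{n-1}\SL_2(\F_l)$. It is absolutely irreducible since $n<l$. It is generated by elements of order $l$, so it has no proper subgroup of index at most $n$ and no nontrivial quotient of order prime to $l$. Thus it satisfies none of (1)--(3).

If $d\leq\half$, then (B4) fails over $\F_l$, by Lemmas \ref{lem:span} and \ref{lem:sym}. If $d>\half$ and $l=2n\pm1$, then $l\geq5$ and $2n-2<l$. So $\mathfrak{sl}_n=\bigoplus_{i=1}^{n-1}\Sym^{2i}$, and one of the summands is $\Sym^{l-3}$. As $H^1(\SL_2(\F_l),\Sym^{l-3})\neq0$ (see \cite{AJL}), condition (B3) fails.
\end{proof}

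\begin{proof}[Proof of Theorem \ref{thm:B}]
If $l\nmid\#\Gamma$ then $\Gamma^\flat=\Gamma$. So we may assume that $l\mid\#\Gamma$, and in particular that $n\geq2$. Let $C'(M,n)$ be the least integer such that all larger primes $l$ satisfy $l\geq2n+2$, $l>Mn$ and \eqref{eq:D}. Since $D\geq(l-1)/M$, we have $C'(M,n)\leq Mn^2+1$. Since $\tau(D)=O_\epsilon(D^\epsilon)$, we also have $C'(M,n)=O_\epsilon(Mn^{1+\epsilon})$.

By Theorem \ref{thm:GHTT} and Lemma \ref{lem:span}, $\Gamma$ is $M$-big if and only if $E_k(\Gamma)=\End\Vb$. Likewise $\Gamma^\flat$ is $M$-big if and only if $E_k(\Gamma^\flat)=\End\Vb^P$. Part (1) is therefore Proposition \ref{prop:up}. If $k$ contains the eigenvalues of the elements of $\Gamma^\flat$, then $E_k(\Gamma^\flat)=E_{\kb}(\Gamma^\flat)$, and the converse follows from Proposition \ref{prop:down}.

Suppose finally that $\Vb$ is not induced, and apply Lemma \ref{lem:clifford}. By \S\ref{ss:setup}, $W^P$ is a line, so $V^P=A\otimes W^P\cong A$. The Frattini argument gives $\Gamma=\Gamma^+N_\Gamma(P)$, so $L=k^\times\Gamma^\flat$ and $E_k(L)=E_k(\Gamma^\flat)$. The converse now follows from the last assertion of the lemma.
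\end{proof}

\subsection{}
We end with some complements. The extremal examples in Theorem \ref{thm:A} have $k=\F_l$. Over larger fields the nonsplit torus becomes available, and for $l>2n+1$ we can again give the exact condition.

\begin{prop}
Suppose that $n\geq2$, $l>2n+1$ and $\F_{l^2}\subset k$. Put $d'=(l+1)/\gcd(l+1,2M)$. Then every subgroup of $\GL_n(k)$ which is not $M$-big satisfies one of (1)--(3) of Theorem \ref{thm:A} if and only if $\max(d,d')>\half$. This is the case whenever $l>(n+1)\sqrt M+1$.
\end{prop}
\begin{proof}
If $d,d'\leq\half$, then by \eqref{eq:order} only the middle eigenvalue of an element of $\Sigma$ can be $M$-simple. So $\Sigma$ is a counterexample, as in Lemma \ref{lem:sym}. If $d>\half$, Theorem \ref{thm:A} applies.

Suppose that $d'>\half$. By Lemma \ref{lem:clifford} we need only treat sturdy groups, and we follow the proof of Proposition \ref{prop:sturdy}. The group $J_1$ does not occur, so $\Vb=L(\lambda)$. If $\lambda$ is supported on a single component of type $A_1$, we pass to the subgroup $\Sigma$, taking $G=\SL_2$ and $y$ its positive coroot. Otherwise we take $y$ from Lemma \ref{lem:cochar}.

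The dominant weights $\nu$ of $\End\Vb$ have $J(\nu)\leq2n-2<l$. By Lemma \ref{lem:alcove} and \cite[II.4.13]{Jan}, $\End\Vb$ is a direct sum of restricted simple modules. So its $G(\F_l)$-submodules, and in particular $E_k(\Gamma)$, are $G$-submodules.

Let $t\in\F_{l^2}^\times$ have order $l+1$. Frobenius sends $y(t)$ to $y(t)^{-1}=w_0(y(t))$. By Lang's theorem, $y(t)$ is therefore conjugate to an element of $G(\F_l)$. Its eigenvalues lie in $k$, so the projectors for its $M$-simple eigenvalues lie in $E_k(\Gamma)$. Since $t^{2M}$ has order $d'$, these projectors include $v_\lambda\otimes v_\lambda^*$ or, in the case of $\Sigma$, two consecutive $p_i$. We conclude by Lemma \ref{lem:generate} or Lemma \ref{lem:adjacent}.

Finally, $(l-1)/2$ and $(l+1)/2$ are coprime, so $dd'\geq(l^2-1)/(4M)$. This gives the last sentence.
\end{proof}

\begin{rem}\label{rem:form}
Here are the reasons for our formulation of (2) and (3).

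Let $\Gamma<\GL_2(\F_l)$ be the normalizer of a nonsplit Cartan subgroup, with $l>3$. Only elements outside the Cartan subgroup can have a simple eigenvalue in $\F_l$. Together with $1$ they span a space of dimension $3$, so $\Gamma$ is not big. Yet it is absolutely irreducible, it is not induced over $\F_l$, and its projective image has unbounded order $2(l+1)$. So the induction in (2) must be allowed to take place over $\kb$.

Next let $l\equiv1\pmod{60}$ be large, and let $\Gamma=\SL_2(\F_5)\otimes\SL_2(\F_l)<\GL_4(\F_l)$. This group is absolutely irreducible and has no $30$-simple eigenvalues. It is perfect, so it has no proper subgroup of index at most $4$ and is not induced. A linear representation of $\Gamma$ with bounded image kills $\SL_2(\F_l)$, and so factors through the alternating group $A_5$. To be a tensor factor of dimension greater than $1$ it would have to be irreducible of dimension $2$, and $A_5$ has no such representation. So the factors in (3) must be allowed to be projective.
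\end{rem}

\begin{rem}\label{rem:threshold}
Theorem \ref{thm:B} needs a larger bound than Theorem \ref{thm:A}. Let $M\geq2$, let $p\nmid M$ be an odd prime, and suppose that $l=4pM+1$ is prime. Let $Q<\GL_p(\F_l)$ be the Heisenberg group of order $p^3$ and exponent $p$. Put $\Gamma=Q\otimes\Sym^2\SL_2(\F_l)$, so that $n=3p$ and $l>C(M,n)$.

Each noncentral element of $Q$ has every $p$th root of unity as an eigenvalue, and these are $M$-simple. So $\Gamma^\flat$, which is $Q$ up to scalars, is $M$-big. Let $x,1,x^{-1}$ be the eigenvalues of an element of the second factor. If $x\in\F_l$ and $x\neq\pm1$, then $x$ is a square, so $x^{2M}$ is a $p$th root of unity. It follows that an $M$-simple eigenvalue in $\F_l$ of an element of $\Gamma$ can only involve the middle eigenvalue $1$. As in Lemma \ref{lem:sym}, $\Gamma$ is not $M$-big over $\F_l$, although $l=\frac43Mn+1$.
\end{rem}

\begin{rem}
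Theorem \ref{thm:B} shows that many induced representations are big. For example, let $l>C'(1,n)$, let $\Gamma$ be absolutely irreducible, and suppose that $k$ contains the eigenvalues of its elements. If $\Vb$ has at most three composition factors as a $\Gamma^+$-module, then $\Gamma$ is big. Indeed $\dim V^P\leq3$, so each element of $\Gamma^\flat$ is a linear combination of $1$ and the projectors for its simple eigenvalues. The average of any one such projector over $\Gamma^\flat$ is a nonzero scalar, because $\Gamma^\flat$ is absolutely irreducible: an $H$-stable subspace of $\Vb^P$ has the form $\bigoplus A'_\lambda\otimes v_\lambda$ by Lemma \ref{lem:torus}, and generates the $\Gamma$-submodule $\bigoplus A'_\lambda\otimes L(\lambda)$. Burnside's theorem now shows that $\Gamma^\flat$ is big. The four-dimensional examples in \cite[\S5.2]{BL} show that three cannot be replaced by four.
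\end{rem}

\end{document}
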